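\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}
\usepackage{amscd}

\title[Higher direct images via curves]{A short proof of Fujino's theorem on
higher direct images of log canonical divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\bC}{\mathbb C}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cV}{\mathcal V}
\newcommand{\uV}{{}^u\mathcal V}
\newcommand{\red}{\mathrm{red}}
\newcommand{\Supp}{\operatorname{Supp}}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem*{theorem}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem{step}{Step}

\begin{document}

\begin{abstract}
Fujino identified $R^if_*\omega_{X/Y}(D)$ with the upper canonical extension
of the bottom Hodge bundle and deduced its semi-positivity. We give a short
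proof of these results. The comparison map to Deligne's extension is shown to
have full rank at a given point by pulling it back to one semi-stable family
over a curve. The proof needs no limit mixed Hodge structures, no nilpotent
orbit theorem and no Hodge modules. The case $D=0$, due to Koll\'ar and
Nakayama, is proved at the same time.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec1}

Let $f:X\to Y$ be a projective surjective morphism of smooth complex varieties
which is smooth outside a simple normal crossing divisor of $Y$. Koll\'ar
\cite[Theorem 2.6]{ko2} and Nakayama \cite[Theorem 1]{n} showed that
$R^if_*\omega_{X/Y}$ is locally free and can be read off from the cohomology of
the smooth fibers. Fujino \cite{f1} extended this to pairs $(X,D)$ and obtained
a logarithmic form of the Fujita--Kawamata semi-positivity theorem. The aim of
this paper is to prove his theorem directly, without the asymptotic theory of
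variations of Hodge structure.

\subsection{Main Results}\label{subsec1.1}

We prove the following statement, which combines Theorems 3.1.3, 3.1.6 and
3.2.5 of \cite{f1}. The terms are explained in subsection \ref{subsec1.2}.

\begin{theorem}[{Theorems \ref{main} and \ref{semi}}]
Let $f:X\to Y$ be a projective surjective morphism of smooth varieties, and let
$d=\dim X-\dim Y$. Let $D\subset X$ and $\Sigma\subset Y$ be simple normal
crossing divisors. Suppose that every stratum of $(X,D)$ dominates $Y$ and is
smooth over $Y_0=Y\setminus\Sigma$. Let $\cV^i$ be the flat bundle on $Y_0$
with fibers $H^{d+i}(X_y\setminus D_y,\bC)$.
\begin{itemize}
\item[(i)] The sheaf $R^if_*\omega_{X/Y}(D)$ is locally free, and it is the
upper canonical extension of the Hodge bundle $F^d\cV^i$.
\item[(ii)] If the local monodromies of $\cV^i$ around $\Sigma$ are unipotent,
then $R^if_*\omega_{X/Y}(D)$ is semi-positive on every complete subvariety of
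$Y$.
\end{itemize}
\end{theorem}

\begin{say}[Earlier proofs]
The proof of (i) in \cite{f1} takes the case $\dim Y=1$ from the work of
Steenbrink and Zucker on limit mixed Hodge structures \cite{sz}. It also
presupposes that the extended Hodge filtration is locally free \cite{kas},
which rests on Schmid's nilpotent orbit theorem \cite{sch}. It then runs
Nakayama's induction on $\dim Y$, with hyperplane sections and a blow-up of the
base. Fujino and Fujisawa \cite{ff1} carried this method over to reducible $X$.

Saito's proof \cite[Section 6]{f1} uses mixed Hodge modules. So does the paper
\cite{ffs}, which also contains, in (3.5), a variant based on Du Bois
singularities. The more recent treatment \cite{ff2} avoids Hodge modules. It
works with a weight spectral sequence, Steenbrink's limit mixed Hodge
structures and the known results for $D=0$.
\end{say}

\begin{say}[The method]
We compare $\cF^i=R^if_*\omega_{X/Y}(D)$ with Deligne's extension $\uV^i$ of
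the whole flat bundle. Thus we need to know nothing in advance about the Hodge
filtration near $\Sigma$.

A computation with Cartan's formula gives a map $\varphi:\cF^i\to\uV^i$. Since
$\cF^i$ is torsion-free, say of rank $r$, it is enough to show that $\varphi$
has rank at least $r$ at each point $y$. We may assume that the monodromy is
unipotent. Take a curve $\gamma:C\to Y$ through $y$ and a semi-stable model
$g:(Z,B)\to C$ of the induced family. If $\cF^q$ is already known to be locally
free for $q>i$, then duality gives maps
$$
R^ig_*\omega_{Z/C}(B)\longrightarrow\gamma^*\cF^i\longrightarrow\gamma^*\uV^i.
$$
Pairing with cohomology classes of the special fiber of $g$ shows that the
composite has rank at least $r$ there. Hence so does $\varphi$ at $y$, and (i)
follows by descending induction on $i$.

Besides the usual facts on smooth families, Hodge theory enters only through
Theorems \ref{inj} and \ref{surj}. Both are standard consequences of
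$E_1$-degeneration on a single projective variety. Section \ref{sec2} derives
from the first of them the torsion-freeness and vanishing that we need, and
Section \ref{sec3} proves (i) and (ii). No result of \cite{f1} is used.
\end{say}

\begin{say}[Sources and scope]
The arguments of Section \ref{sec2} are those of Koll\'ar \cite{ko1} and
Esnault--Viehweg \cite{ev}; more general statements are in \cite{am}. Lemma
\ref{growth} is modeled on Katz's study of the exponents of the Gauss--Manin
connection \cite{katz} and on Malgrange's positivity theorem \cite{mal}. Lemma
\ref{periods} is the argument of Du Bois and Jarraud \cite{dj}, with compact
supports as in \cite{ff1}. The passage to unipotent monodromy follows
\cite[2.12]{ko2}. The truncation argument for \eqref{top} is standard. Koll\'ar
and Kov\'acs \cite{kk} also combine it with torsion-freeness, for flat
morphisms and with \cite[Theorem 2.6]{ko2} as an input. We deduce (ii) by
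Viehweg's fiber product trick, as in \cite{ko1}, \cite{f2} and \cite{schnell}.
What we believe to be new is the rank argument sketched above (Step \ref{st2}
in the proof of Theorem \ref{main}). It replaces both the nilpotent orbit
theorem and the induction on $\dim Y$.

As in \cite{f1}, $X$ is smooth. We do not treat the reducible or analytic
generalizations in \cite{ff1}, \cite{ffs} and \cite{ff2}, and we do not revisit
the applications of (ii) in \cite[Sections 4 and 5]{f1}.
\end{say}

\subsection{Preliminaries}\label{subsec1.2}

The ground field is $\bC$. When a coherent sheaf is compared with a flat bundle
or a constructible sheaf, it is replaced by its analytification. This commutes
with proper direct images and does not affect local freeness or
torsion-freeness.

\begin{defn}
A \emph{pair} $(X,D)$ consists of a smooth variety $X$ and a reduced simple
normal crossing divisor $D$. Here we allow $X$ to be a disjoint union of
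varieties of the same dimension. The \emph{strata} are the components of $X$
and the components of the intersections of components of $D$. Following
\cite{f1}, we call $D$ \emph{strongly horizontal} for $f:X\to Y$ if all strata
dominate $Y$.
\end{defn}

\begin{say}[Resolution]\label{res}
Let $V$ be a reduced equidimensional algebraic scheme and $(U,D_U)$ a pair with
$U$ open and dense in $V$. There is a projective birational morphism $V'\to V$,
isomorphic over $U$, such that $(V',D'+E')$ is a pair, where $D'$ is the
closure of $D_U$ and $E'=V'\setminus U$ (see \cite[Resolution Lemma]{szabo}).
Every stratum of $(V',D')$ then meets $U$. In particular, a pair which is
projective and strongly horizontal over a dense open subset of a projective
variety extends to such a pair over the whole variety.
\end{say}

\begin{say}[Semi-stable reduction]\label{ssr}
Let $V\to C$ be a projective morphism to a smooth curve, and let $c\in C$.
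Suppose that the part $V_0$ over $C\setminus\{c\}$ underlies a pair $(V_0,B_0)$
whose strata are smooth over $C\setminus\{c\}$. After a finite base change and
after shrinking $C$ around a point over $c$, again called $c$, the pair
$(V_0,B_0)$ extends to a pair $(Z,B)$ with a projective morphism $Z\to V$ such
that $g:Z\to C$ is flat and $B+g^*c$ is a reduced simple normal crossing
divisor. See \cite[Chapter II]{kkms} and \cite[Theorem 7.17]{km}. (After
\ref{res}, the construction is toroidal in the coordinates which define the
special fiber. So it changes neither the other fibers nor the local equations
of the boundary.)
\end{say}

\begin{say}[Deligne's extension]\label{del}
We recall some facts from \cite[Chapter II]{d1}. Let $(Y,\Sigma)$ be a pair and
$\cV$ a flat bundle on $Y\setminus\Sigma$. The \emph{upper canonical extension}
$\uV$ is the unique locally free extension on which the connection has
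logarithmic poles and the eigenvalues of the residues have real part in
$(-1,0]$. Where $\Sigma=\{t_1\cdots t_k=0\}$, it has a frame with connection
matrix $\sum R_a\,dt_a/t_a$, the $R_a$ being constant commuting matrices.

The local monodromies are unipotent exactly when the $R_a$ are nilpotent. In
that case $\uV$ is the usual canonical extension. It then commutes with duals,
with tensor products, and with pull-back by morphisms of smooth varieties under
which the preimage of $\Sigma$ is supported on a simple normal crossing
divisor. Moreover, single-valued flat sections are then constant in the above
frame, so they are sections of $\uV$.

On a disc, any two logarithmic extensions of a flat bundle agree after
inverting the coordinate. For each of them, the eigenvalues of the monodromy
are the numbers $\exp(-2\pi\sqrt{-1}\,\alpha)$, where $\alpha$ is an eigenvalue
of the residue.
\end{say}

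\begin{say}[Duality]
For a pair $(X,D)$ and a projective morphism $f$ to a smooth variety $Y$,
Grothendieck duality \cite{rd} reads
\begin{equation}\label{dual}
Rf_*\omega_{X/Y}(D)\simeq\bigl(Rf_*\cO_X(-D)\bigr)^\vee[-d],
\qquad d=\dim X-\dim Y.
\end{equation}
Here $\omega_{X/Y}=\omega_X\otimes f^*\omega_Y^{-1}$ and
$(\,\cdot\,)^\vee=R\mathcal Hom(\,\cdot\,,\cO_Y)$. These complexes are perfect,
so the dual commutes with derived pull-back. Where $f$ is smooth, \eqref{dual}
is Serre duality on the fibers.
\end{say}

The two results from Hodge theory are the following.

\begin{thm}[{\cite[5.1]{ev}, \cite[Theorem 1.4]{f3}}]\label{inj}
Let $X$ be smooth and projective, and let $\Theta$ be a $\bQ$-divisor with
simple normal crossing support and coefficients in $[0,1]$. Let $L$ be a
divisor with $L\sim_{\bQ}K_X+\Theta$, and $G$ an effective divisor supported on
the fractional part of $\Theta$. Then
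$H^q(X,\cO_X(L))\to H^q(X,\cO_X(L+G))$ is injective for all $q$.
\end{thm}

\begin{thm}[{\cite{d2}, \cite[3.2, 3.5, 3.7]{f3}}]\label{surj}
Let $(Z,B+E)$ be a pair with $E$ projective. Then the natural map
$$
H^k_c(E\setminus B,\bC)\longrightarrow H^k(E,\cO_E(-B))
$$
is surjective for all $k$.
\end{thm}

Indeed, the last map is the projection of a mixed Hodge structure onto
$\operatorname{Gr}_F^0$. The next lemma takes care of all the changes of model
that we shall make.

\begin{lem}\label{split}
Let $(X,D)$ be a pair and $U\subset X$ an open set meeting every stratum. Let
$p:X'\to X$ be projective with $X'$ smooth. Suppose that $p^{-1}(U)$ is dense
in $X'$ and \'etale of degree $e\geq1$ over $U$. Let $D'$ be the closure of
$p^{-1}(D\cap U)$. Then pull-back of forms defines a morphism
$\omega_X(D)\to Rp_*\omega_{X'}(D')$, and this morphism has a left inverse.
\end{lem}

\begin{proof}
We must check that pull-backs have no pole along a prime divisor $G$ with
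$p(G)\cap U=\emptyset$. Near a general point of $p(G)$, write
$D=\{x_1\cdots x_k=0\}$, where $k\geq 0$ and $x_1,\dots,x_k$ vanish on $p(G)$.
Since $p(G)$ is not a stratum, we can complete these functions to coordinates
$x_1,\dots,x_n$ such that $x_{k+1}$ also vanishes on $p(G)$. Then $\omega_X(D)$
is generated by
$$
x_{k+1}\cdot\frac{dx_1}{x_1}\wedge\dots\wedge\frac{dx_{k+1}}{x_{k+1}}\wedge
dx_{k+2}\wedge\dots\wedge dx_n .
$$
On $X'$ the first factor vanishes along $G$, and the second has at most a
simple pole. So the morphism is defined.

As $D'\leq p^*D$, the trace $Rp_*\omega_{X'}\to\omega_X$ induces
$Rp_*\omega_{X'}(D')\to\omega_X(D)$. The composite is an endomorphism of the
line bundle $\omega_X(D)$. It is multiplication by $e$ on $U$, hence
everywhere.
\end{proof}

\section{Torsion-freeness and vanishing}\label{sec2}

The two theorems of this section are well known. We prove them so that the
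whole argument is visible. Both come from the following case of Theorem
\ref{inj}.

\subsection{Torsion-freeness}

\begin{lem}\label{hyper}
Let $(X,D)$ be a projective pair and $f:X\to\bP^n$ a morphism. Let $T$ be a
hyperplane such that $W=f^*T$ is a divisor and $(X,D+W_{\red})$ is a pair. Then
$$
H^q(X,\omega_X(D+aW))\longrightarrow H^q(X,\omega_X(D+bW))
$$
is injective for all $q$ and all $1\leq a\leq b$.
\end{lem}

\begin{proof}
Take $N\geq2$ larger than the multiplicities of $W$, and a general member $W'$
of the free system $|(aN-1)W|$. Apply Theorem \ref{inj} with
$\Theta=D+\frac1N(W+W')$.
\end{proof}

\begin{thm}\label{tf}
Let $(X,D)$ be a pair and $f:X\to Y$ a projective morphism to a variety, with
$D$ strongly horizontal. Then $\cG^q=R^qf_*\omega_X(D)$ is torsion-free for all
$q$.
\end{thm}

\begin{proof}
We may assume that $Y$ is affine and then, by \ref{res}, that it is projective.
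Embed $Y$ in $\bP^n$ so that the torsion subsheaf $\mathcal T\subset\cG^q$ is
supported in a hyperplane $T\not\supset Y$. Apply \ref{res} to the open set
$X\setminus f^{-1}(T)$. By Lemma \ref{split}, this replaces $\cG^q$ by a sheaf
which contains it as a direct summand and agrees with it outside $T$. So we may
assume that Lemma \ref{hyper} applies.

Choose $a\geq1$ so large that $\mathcal T(a)$ is globally generated and that no
$\cG^k(b)$ with $b\geq a$ has higher cohomology. Lemma \ref{hyper} then says
that the map $H^0(\cG^q(a))\to H^0(\cG^q(b))$, given by a power of the equation
of $T$, is injective. For $b\gg a$ it kills $H^0(\mathcal T(a))$. Hence
$\mathcal T=0$.
\end{proof}

\subsection{Vanishing}

The next result is needed only for semi-positivity.

\begin{thm}\label{van}
Let $(X,D)$ be a projective pair, $f:X\to\bP^n$ a morphism, and
$\cG^q=R^qf_*\omega_X(D)$. Then $H^p(\cG^q(a))=0$ for $p,a\geq1$. In
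particular, $\cG^q(n+1)$ is globally generated.
\end{thm}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Let $T$ be a general
hyperplane and $W=f^*T$. Since $T$ contains no associated point of any $\cG^q$,
adjunction gives exact sequences
$$
0\to\cG^q(a)\to\cG^q(a+1)\to R^qf_*\omega_W(D|_W)\otimes\cO_T(a)\to0 .
$$
By induction, $H^p(\cG^q(a))$ injects into $H^p(\cG^q(a+1))$ for $p\geq2$ and
$a\geq1$. So these groups are zero by Serre vanishing. The Leray spectral
sequence now embeds $H^1(\cG^q(a))$ in $H^{q+1}(X,\omega_X(D+aW))$. By Lemma
\ref{hyper}, it therefore injects into $H^1(\cG^q(b))$, which is zero for
$b\gg0$. The last assertion follows from Castelnuovo--Mumford regularity.
\end{proof}

\section{The bottom Hodge bundle}\label{sec3}

\subsection{The canonical extension}

\begin{say}\label{setting}
Let $(X,D)$ and $(Y,\Sigma)$ be pairs with $Y$ irreducible, and let $f:X\to Y$
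be projective. We assume that $D$ is strongly horizontal and that all strata of
$(X,D)$ are smooth over $Y_0=Y\setminus\Sigma$. Write $j:Y_0\to Y$ for the
inclusion, $X_0=f^{-1}(Y_0)$, $d=\dim X-\dim Y$, and
$$
\cF^i=R^if_*\omega_{X/Y}(D),\qquad
\cV^i=R^{d+i}(f|_{X_0\setminus D})_*\bC\otimes\cO_{Y_0}.
$$
By \cite[II.6]{d1}, $\cV^i=R^{d+i}f_*\Omega^\bullet_{X_0/Y_0}(\log D)$. The
inclusion of the last term of this complex induces
$$
\varphi_0:\cF^i|_{Y_0}\longrightarrow\cV^i .
$$
By $E_1$-degeneration on the fibers \cite{d2}, $\varphi_0$ is an isomorphism
onto the subbundle $F^d\cV^i$, and it commutes with base change.
\end{say}

\begin{thm}\label{main}
In the situation of \ref{setting}, $\varphi_0$ extends to a locally split
injection $\varphi:\cF^i\to\uV^i$ for every $i$. Consequently $\cF^i$ is
locally free and
$$
R^if_*\omega_{X/Y}(D)\simeq\uV^i\cap j_*F^d\cV^i .
$$
\end{thm}

The second sentence follows from the first, because a section of $\uV^i$ which
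lies in a given subbundle over $Y_0$ lies in it everywhere.

We need two lemmas on one-parameter families. In both, $\cV^i$ and $\varphi_0$
refer to the family $g$, which has relative dimension $d$. The first lemma will
produce $\varphi$, and the second will bound its rank from below.

\begin{lem}\label{growth}
Let $g:Z\to\Delta$ be a proper holomorphic map from a complex manifold to a
disc. Let $B+E$ be a reduced normal crossing divisor, where $E=(g^*0)_{\red}$,
and suppose that $(Z,B)$ is a smooth family with relatively normal crossing
boundary over $\Delta\setminus\{0\}$. Then the monodromy of $\cV^i$ is
quasi-unipotent, and $\varphi_0$ maps $R^ig_*\omega_{Z/\Delta}(B)$ into
$\uV^i$.
\end{lem}

\begin{proof}
Let $t$ be the coordinate on $\Delta$, and put $\theta=g^*(dt/t)$,
$$
A^\bullet=\Omega_Z^\bullet(\log(B+E))(-E),\qquad
Q^\bullet=A^\bullet/\theta\wedge A^{\bullet-1}.
$$
For $\alpha\in\bC$, let $A^\bullet_\alpha$ be $A^\bullet$ with the differential
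$d_\alpha=d_Z-\alpha\,\theta\wedge$, where $d_Z$ is the exterior derivative.
The logarithmic form $\theta$ vanishes nowhere, so there is an exact sequence
of complexes
\begin{equation}\label{wang}
0\longrightarrow Q^\bullet[-1]\xrightarrow{\ \theta\wedge\ }A^\bullet_\alpha
\longrightarrow Q^\bullet\longrightarrow0 .
\end{equation}
The sheaf $R^{d+i}g_*Q^\bullet$ is a coherent extension of $\cV^i$. The
connecting homomorphism of \eqref{wang} acts on it as $\delta-\alpha$, where
$\delta$ extends the Gauss--Manin operator $\nabla_{t\partial_t}$ (see
\cite{katzoda}).

Let $\alpha\notin\bQ_{>0}$. We claim that $A^\bullet_\alpha$ is exact at every
point of $E$. Choose coordinates there with $B+E=\{x_1\cdots x_l=0\}$ and
$t=x_1^{a_1}\cdots x_k^{a_k}$, where $1\leq k\leq l$ and the exponents are
positive. Let $\iota$ be contraction with $\xi=x_1\partial/\partial x_1$. By
Cartan's formula,
$$
d_\alpha\iota+\iota d_\alpha=\operatorname{Lie}_\xi-\alpha a_1 .
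$$
In the standard frame of logarithmic forms, this operator multiplies a monomial
$x^m$ by $m_1-\alpha a_1$. Only exponents $m_1\geq1$ occur, because of the
twist by $-E$. So these factors are bounded away from zero, and the operator is
bijective on the stalk. A complex with a null-homotopic automorphism is exact,
which proves the claim.

By proper base change, $Rg_*A^\bullet_\alpha$ has zero stalk at $0$. Hence
$\delta-\alpha$ is bijective on $(R^{d+i}g_*Q^\bullet)_0$. Let $M$ be this
stalk modulo torsion. It is the stalk of a logarithmic extension of $\cV^i$,
and $\delta-\alpha$ is surjective on $M$ for all $\alpha\notin\bQ_{>0}$.
Therefore \emph{on every finite-dimensional $\delta$-equivariant quotient of
$M$, the eigenvalues of $\delta$ are positive rational numbers}.

Applied to $M/tM$, this shows that the monodromy is quasi-unipotent. Next let
$\Lambda$ be the stalk of $\uV^i$ at $0$, which we may assume to be nonzero. By
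\ref{del}, there is a largest integer $\nu$ with $M\subset t^\nu\Lambda$. The
image of $M$ in $t^\nu\Lambda/t^{\nu+1}\Lambda$ is nonzero, and the eigenvalues
of $\delta$ on it have real part at most $\nu$. Hence $\nu>0$, that is,
$M\subset t\Lambda$.

Finally, $\theta\wedge$ identifies the last term $Q^d$ of $Q^\bullet$ with
$A^{d+1}=\omega_Z(B)$. Thus $Q^d=t\cdot\omega_{Z/\Delta}(B)$. For every germ
$\sigma$ of $R^ig_*\omega_{Z/\Delta}(B)$ at $0$, we get
$t\varphi_0(\sigma)\in M\subset t\Lambda$.
\end{proof}

\begin{lem}\label{periods}
Let $g:(Z,B)\to C$ be a semi-stable family as in \ref{ssr}, and let $r$ be the
rank of $F^d\cV^i$. On a small disc around $c$ there are sections
$\sigma_1,\dots,\sigma_r$ of $R^ig_*\omega_{Z/C}(B)$, and on the punctured disc
there are single-valued flat sections $\ell_1,\dots,\ell_r$ of $(\cV^i)^\vee$,
such that $\bigl(\ell_a(\varphi_0\sigma_b)\bigr)$ is the identity matrix.
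\end{lem}

\begin{proof}
Let $t$ be a coordinate at $c$, let $E=g^*c$, and let
$\epsilon:Z\setminus B\to Z$ be the inclusion. Put $P^k=(R^kg_*\cO_Z(-B))_c$.
The inclusion $\epsilon_!\bC\subset\cO_Z(-B)$ gives maps
$$
H^k_c(E\setminus B,\bC)=(R^kg_*\epsilon_!\bC)_c\longrightarrow P^k
\longrightarrow H^k(E,\cO_E(-B)).
$$
The composite is surjective for all $k$ by Theorem \ref{surj}. So the long
exact sequence for multiplication by $t$ on $\cO_Z(-B)$ breaks up into
$$
0\longrightarrow P^k\xrightarrow{\ t\ }P^k\longrightarrow H^k(E,\cO_E(-B))
\longrightarrow0 .
$$
Thus every $P^k$ is free. By Nakayama's lemma, it has a basis which comes from
$(R^kg_*\epsilon_!\bC)_c$.

By \eqref{dual}, the stalk of $R^ig_*\omega_{Z/C}(B)$ at $c$ is now the dual of
$P^{d-i}$, which therefore has rank $r$. Choose germs $\ell_1,\dots,\ell_r$ of
$R^{d-i}g_*\epsilon_!\bC$ which map to a basis of $P^{d-i}$, and let
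$\sigma_1,\dots,\sigma_r$ be the dual basis. On the punctured disc, Poincar\'e
duality makes the $\ell_a$ flat sections of $(\cV^i)^\vee$. On a smooth fiber,
the Poincar\'e pairing of $\ell_a$ with $\varphi_0\sigma_b$ is the Serre
pairing of the image of $\ell_a$ with $\sigma_b$, up to a fixed nonzero
constant. We absorb this constant in the $\sigma_b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We first construct $\varphi$. We then show that it splits near a given point
$y\in\Sigma$.

\begin{step}[Construction of $\varphi$]\label{st1}
Apply \ref{res} to $X_0\subset X$. By Lemma \ref{split}, $\cF^i$ maps to the
corresponding sheaf of the new model, and this map is the identity over $Y_0$.
So in this step we may assume that $(X,D+E)$ is a pair, where
$E=(f^*\Sigma)_{\red}$.

Let $\sigma$ be a local section of $\cF^i$. We must show that
$\varphi_0(\sigma)$ is a section of $\uV^i$. By Hartogs' theorem, it suffices
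to work on a polydisc with coordinates $(t,u)$ in which $\Sigma=\{t=0\}$. By
Sard's theorem, almost every $u_0$ is a regular value of $u\circ f$ on all
strata of $(X,D+E)$. For such $u_0$, Lemma \ref{growth} applies to the
restrictions of the family and of $\sigma$ over the disc $\{u=u_0\}$. Expand
$\varphi_0(\sigma)=\sum_{k\in\mathbb Z}c_k(u)t^k$ in a frame of $\uV^i$. For
$k<0$, the holomorphic function $c_k$ vanishes almost everywhere, hence
identically.

This constructs $\varphi$. Lemma \ref{growth} also shows that the residues of
all the $\uV^i$ have rational eigenvalues.
\end{step}

\begin{step}[The unipotent case]\label{st2}
Assume that all the $\cV^i$ have unipotent local monodromies. Choose a smooth
curve $C$ and a morphism $\gamma:C\to Y$ with $\gamma^{-1}(\Sigma)=\{c\}$ and
$\gamma(c)=y$. By \ref{ssr}, we may assume that there is a commutative diagram
$$
\begin{CD}
(Z,B)@>{h}>>(X,D)\\
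@V{g}VV @VV{f}V\\
C@>>{\gamma}>Y
\end{CD}
$$
which is cartesian over $C\setminus\{c\}$ and in which $g$ is semi-stable.
Since $h^*D\geq B$, pull-back of functions gives
$$
L\gamma^*Rf_*\cO_X(-D)\longrightarrow Rg_*\cO_Z(-B).
$$
Put $K=Rf_*\omega_{X/Y}(D)$. By \eqref{dual}, the dual of this morphism is
$$
\beta:Rg_*\omega_{Z/C}(B)\longrightarrow L\gamma^*K .
$$
Over $C\setminus\{c\}$, it is the usual base change identification.

We now use descending induction on $i$. For $i\gg0$ we have $\cF^i=0$. Suppose
that $\cF^q$ is locally free near $y$ for all $q>i$. Then
$L\gamma^*\tau_{>i}K$ has cohomology only in degrees $>i$ near $c$. By this and
the right exactness of $\gamma^*$,
\begin{equation}\label{top}
\mathcal H^i(L\gamma^*K)=\mathcal H^i(L\gamma^*\tau_{\leq i}K)=\gamma^*\cF^i .
\end{equation}
So near $c$ we have maps
$$
R^ig_*\omega_{Z/C}(B)\xrightarrow{\ \beta\ }\gamma^*\cF^i
\xrightarrow{\ \gamma^*\varphi\ }\gamma^*\uV^i ,
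$$
whose composite is, away from $c$, the map $\varphi_0$ of the family $g$.

Take $\sigma_b$ and $\ell_a$ from Lemma \ref{periods}; here $r$ is the rank of
$\cF^i$. By unipotence, $\gamma^*\uV^i$ is the canonical extension of
$\gamma^*\cV^i$, and the $\ell_a$ extend to holomorphic linear forms on it
(see \ref{del}). The matrix
$\bigl(\ell_a(\gamma^*\varphi(\beta\sigma_b))\bigr)$ is the identity away from
$c$, hence also at $c$. Therefore the linear map
$$
\varphi(y):\cF^i\otimes\bC(y)\longrightarrow\uV^i\otimes\bC(y)
$$
has rank at least $r$.

Choose $\rho:\uV^i\to\cO_Y^{\oplus r}$ near $y$ such that $(\rho\varphi)(y)$ is
surjective. By Nakayama's lemma, $\rho\varphi:\cF^i\to\cO_Y^{\oplus r}$ is
surjective near $y$. Its kernel has rank zero, so it vanishes by Theorem
\ref{tf}. Hence $\cF^i$ is free near $y$, and $(\rho\varphi)^{-1}\rho$ is a
left inverse of $\varphi$. This completes the induction.
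\end{step}

\begin{step}[The general case]\label{st3}
Shrink $Y$ so that $\Sigma=\{t_1\cdots t_k=0\}$, where the $t_a$ are equations
of the components of $\Sigma$ through $y$. By Step \ref{st1}, the eigenvalues
of the residues of all the $\uV^i$ have a common denominator $m$. Let
$\pi:Y'\to Y$ be the covering given by $s_a^m=t_a$ for $1\leq a\leq k$. Then
$Y'$ is smooth, $\pi^{-1}(y)$ is one point, and the flat bundles
$\cV'^{\,i}=\pi^*\cV^i$ have unipotent local monodromies.

Choose the frame of $\uV^i$ in \ref{del} so that each of its vectors $v$ is a
generalized eigenvector of every $R_a$, say with eigenvalue $\alpha_a(v)$. The
vectors $v'=\prod_as_a^{-m\alpha_a(v)}\pi^*v$ form a frame with nilpotent
residues, that is, a frame of ${}^u\cV'^{\,i}$. For local generators $\eta$ of
$\omega_Y$ and $\eta'$ of $\omega_{Y'}$, we have
$$
\pi^*(\eta\otimes v)=(\text{unit})\cdot\prod_as_a^{m(1+\alpha_a(v))-1}\cdot
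\eta'\otimes v'.
$$
The exponents are non-negative integers because $\alpha_a(v)>-1$. So pull-back
maps $\omega_Y\otimes\uV^i$ into $\pi_*(\omega_{Y'}\otimes{}^u\cV'^{\,i})$.

Apply \ref{res} to $X_0\times_YY'\subset X\times_YY'$ and the pull-back of $D$.
We obtain $f':(X',D')\to Y'$ as in \ref{setting}, and a diagram
$$
\begin{CD}
R^if_*\omega_X(D)@>{1\otimes\varphi}>>\omega_Y\otimes\uV^i\\
@VVV @VVV\\
\pi_*R^if'_*\omega_{X'}(D')@>>>\pi_*(\omega_{Y'}\otimes{}^u\cV'^{\,i}).
\end{CD}
$$
It commutes, since it does so over $Y_0$ and the lower right sheaf is
torsion-free. The left arrow has a left inverse by Lemma \ref{split}. The
bottom arrow has one near $y$ by Step \ref{st2}. Hence $\varphi$ has a left
inverse near $y$.\qedhere
\end{step}
\end{proof}

\subsection{Semi-positivity}

A vector bundle on a complete variety is \emph{semi-positive} if, after
pull-back to any smooth projective curve, all its quotient line bundles have
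non-negative degree. In the next theorem $Y$ need not be complete or
quasi-projective, and unipotence is required in one degree only.

\begin{thm}\label{semi}
In the situation of \ref{setting}, fix $i$ and assume that $\cV^i$ has
unipotent local monodromies around $\Sigma$. Then $R^if_*\omega_{X/Y}(D)$ is
semi-positive on every complete subvariety of $Y$.
\end{thm}

\begin{proof}
By Chow's lemma and resolution, there are a smooth projective variety
$\overline Y\subset\bP^n$, an open subset $Y'\subset\overline Y$ and a
projective birational morphism $\mu:Y'\to Y$ such that the complement of
$Y'_0=\mu^{-1}(Y_0)$ in $\overline Y$ is a simple normal crossing divisor. Put
$L=\omega_{\overline Y}(n+1)$.

For $s\geq1$, take the $s$-fold fiber power of $X_0\times_{Y_0}Y_0'$ over
$Y'_0$, with the sum of the $s$ pull-backs of $D$ as boundary. By \ref{res}, it
extends to a family $f_s:(X_s,D_s)\to\overline Y$ as in \ref{setting}. Put
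$$
\mathcal E_s=R^{si}f_{s*}\omega_{X_s/\overline Y}(D_s).
$$
By Theorem \ref{van}, $\mathcal E_s\otimes L$ is globally generated.

By Theorem \ref{main}, $\mathcal E_s$ is the upper canonical extension of
$F^{sd}$ in the cohomology of degree $s(d+i)$ of the open fibers. By the
K\"unneth formula, this flat bundle with its subbundle $F^{sd}$ has the direct
summand $\mu^*(\cV^i)^{\otimes s}$ with the subbundle
$\mu^*(F^d\cV^i)^{\otimes s}$. By unipotence, the upper canonical extension of
$\mu^*(\cV^i)^{\otimes s}$ over $Y'$ is $\mu^*(\uV^i)^{\otimes s}$. By Theorem
\ref{main} for $f$, the sheaf $\mu^*(\cF^i)^{\otimes s}$ is a subbundle of the
latter, and it extends $\mu^*(F^d\cV^i)^{\otimes s}$. It is therefore a direct
summand of $\mathcal E_s|_{Y'}$. Thus $\mu^*(\cF^i)^{\otimes s}\otimes L$ is
globally generated on $Y'$ for every $s$.

Let $\gamma:C\to Y$ be a morphism from a smooth projective curve, and let
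$\mathcal N$ be a quotient line bundle of $\gamma^*\cF^i$. After replacing $C$
by a finite cover, we can lift $\gamma$ to $\gamma':C\to Y'$. Then
$s\deg\mathcal N+\deg\gamma'^*L\geq0$ for all $s\geq1$. Hence
$\deg\mathcal N\geq0$.
\end{proof}

\end{document}
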